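\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\def\pp{\mathinner{\ldotp\ldotp}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\lz}{\mathrm{lz}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mir}[1]{\widetilde{#1}}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}}

\begin{document}

\title{Palindromic length and the nesting of repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite string whose prefixes are products of boundedly many palindromes
is ultimately periodic. We prove that this remains true in free groups, where
the palindromes may cancel one another. The proof gives an optimal finite form
of the statement, which is new also without cancellation: if every prefix of a
string is a product of at most $m$ palindromes, then the string is built from
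its letters by $\Oh(m)$ levels of concatenation and repetition.
\end{abstract}

\section{Introduction}

Palindromes and repetitions are closely tied, since two long palindromes with
nearby centers force a period. A basic question about this tie concerns the
\emph{palindromic length} $\PL(w)$, the least number of palindromes whose
concatenation is $w$. Frid, Puzynina and Zamboni~\cite{FPZ} conjectured that an
infinite string whose factors have bounded palindromic length is ultimately
periodic. They proved it for power-free strings, and more generally when each
position lies in boundedly many runs of large exponent. Saarela~\cite{Sa}
showed that it makes no difference whether one bounds factors or prefixes.
Frid~\cite{Fr18} treated Sturmian strings, and Rukavicka~\cite{Ru} settled the
general case.

Two questions remain. The first concerns the length $\pl(w)$ obtained when
palindromes are multiplied in a free group, studied in
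\cite{BST,Sa,Li,DFNT}. It can be far smaller than $\PL(w)$. If $\mir{u}$ is
the mirror image of $u=({\sf cde})^n$, then
\[
u\,{\sf ab}\,\mir{u}=(u\,{\sf a}\,\mir{u})\,(u\mir{u})^{-1}\,(u\,{\sf b}\,\mir{u})
\]
is a product of three palindromes, although it has no palindromic factor
longer than one letter. The conjecture is therefore stronger for $\pl$ than for
$\PL$. The argument of \cite{Ru} needs the palindromes to occur in the string,
and to our knowledge the free group version has been open.

The second question is how complicated a finite string can be if all its
prefixes have palindromic length at most $m$. Its length says nothing here,
because palindromic length can grow arbitrarily slowly along aperiodic
strings~\cite{AP}. The count in \cite{Ru} involves instead the number $t$ of
non-periodic palindromic prefixes of a suitable factor. It has the form
$2^t\le t^{\Oh(m^2)}$, which gives $t=\Oh(m^2\log m)$.

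We answer both questions. The \emph{height} of a string is the number of
levels of concatenation and repetition needed to build it, whatever the
exponents. We prove that if every prefix of $w$ has $\pl$ at most $m$, then
$w$ has height $\Oh(m)$. The conjecture in free groups follows. So do the
bound $t=\Oh(m)$ and a bound $2^{\Oh(m)}$ on the size of the Lempel--Ziv
factorization. All three bounds are optimal.

The use of scales comes from the count of runs by Crochemore and Ilie~\cite{CI}. They
group runs by scale and position, show that a group has at most three members
except in one highly periodic configuration, and sum a geometric series over
the scales. Two steps of our induction, which deletes pairs of mirror-image
factors, resemble this bound and this sum. The new point is to
measure scale by height rather than by length. A long power is then hardly
larger than its root, and the periodic exception disappears.

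Several other ingredients have precedents. Counting the prefixes of small
palindromic length, with a measure that discounts the inside of runs, goes back
to \cite{FPZ}. Our binary tree of test positions plays the role of the base
positions of \cite{Ru}. The passage from palindromes in free groups to
reflections and noncrossing matchings appears in Liao~\cite{Li}, and is related
to Dyer's description of reflection length~\cite{Dy}. We prove the little we
need of it. Our constants are large, and we have not tried to reduce them.

\section{Definitions}

We write $|w|$ for the length of a string, $w[i\pp j]$ for its factor from the
$i$th to the $j$th letter, and $\mir{w}$ for its mirror image. A string is
\emph{non-periodic} if it is shorter than twice its smallest period. We use
the lemma of Fine and Wilf~\cite{Lo}: a string with periods $p,q$ and length at
least $p+q$ has period $\gcd(p,q)$. Logarithms are binary. All implied
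constants are absolute; in particular they do not depend on the alphabet.

Strings of length at most one have \emph{height} $0$. A string has height at
most $j+1$ if it is a factor of a power of $uv$, for some possibly empty strings
$u,v$ of height at most $j$. We denote the height by $h(w)$. For example,
$({\sf ab})^{100}$ has height $1$ and $({\sf a}^{100}{\sf b})^{100}{\sf a}^7$
has height $2$. Height is invariant under mirror image, does not increase when
we pass to a factor, and satisfies $h(xy)\le\max(h(x),h(y))+1$.

For $\theta\ge0$, a \emph{$\theta$-cell} is a string of height at most
$\theta$, and $|x|_\theta$ is the least number of $\theta$-cells whose product
is $x$. This minimum is attained by the \emph{greedy} factorization, which
takes each cell in turn as long as possible.

A string is \emph{reduced} if no two adjacent letters are equal. Erasing
factors $aa$ as long as possible leads from $x$ to a unique reduced string
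$\red(x)$. This is the normal form in the group $G$ generated by the letters
with relations $aa=1$. If $x$ and $y$ are reduced, then $\red(xy)=x'y'$, where
$x=x'u$, $y=\mir{u}y'$ and $u$ is as long as possible.

A \emph{folding} of a string is a set of arcs, each joining two occurrences of
the same letter, such that no two arcs cross or share an end. A letter on no
arc is \emph{free}. The \emph{norm} $\|x\|$ is the least number of free letters
in a folding of $x$. Clearly $\|xy\|\le\|x\|+\|y\|$ and
$\|xa\mir{x}\|\le1$ for a letter $a$. Moreover
\begin{equation}\label{eq:cancel}
\|xaay\|=\|xy\|,
\end{equation}
so the norm depends only on the element of $G$. For $\le$, join the two $a$'s.
For $\ge$, remove them from an optimal folding. If they were joined together or
both free, nothing else changes. If exactly one was free, the partner of the
other becomes free. If they had two other partners, join these. No remaining
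arc separates the two $a$'s, or an $a$ from its partner, so none crosses the new
arc.

Consider a folding of a reduced string. A \emph{stem} is a maximal family of
arcs $\{i,j\},\{i+1,j-1\},\dots,\{i+\ell-1,j-\ell+1\}$. Its two \emph{arms}
are the factors of length $\ell$ that it joins, which are mirror images of each
other. Its \emph{fold} is the factor from $i$ to $j$. The arms and the free
letters partition the string, and we call them \emph{tiles}. Under nesting,
stems and free letters form a forest. Its leaves are the free letters, since no
arc joins adjacent letters. If a stem has only one child, that child is a leaf,
by maximality. A tree with $c$ leaves thus has fewer than $2c$ stems. Hence
every fold contains a free letter, and
\begin{equation}\label{eq:tiles}
\text{a fold, or the whole string, with $c$ free letters has at most $5c$ tiles.}
\end{equation}

Finally, a nonempty set $Y\subseteq\{0,\dots,|V|\}$ of prefix lengths of a
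string $V$ \emph{spans} the factor $V[\min Y+1\pp\max Y]$. We call $Y$
\emph{thin} if, for all $j\ge0$, every subset spanning a string of height at
most $j+1$ splits into at most four sets spanning $j$-cells. A subset spanning
a string of height at most $\theta+d$ then splits into at most $4^d$ sets
spanning $\theta$-cells. With $\theta=0$ we see that a subset spanning a string
of height at most $d$ has at most $2\cdot4^d$ elements.

\section{Linear height}

In this section we bound the height of a reduced string by the largest norm of
its prefixes. The idea is that a string of height $H$ has a thin set of
$2^{\lfloor H/3\rfloor}$ prefix lengths, while a thin set can hold only few
prefixes of small norm. Precisely, we find a constant $K$ such that, for every
reduced $V$, every thin $Y$ and all integers $m,\sigma\ge0$,
\begin{equation}\label{eq:main}
\bigl|\{y\in Y:\ \|V[1\pp y]\|\le m,\ h(V[1\pp y])\le\sigma\}\bigr|
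\le K^m2^{\sigma/6}.
\end{equation}
If all prefixes of $V$ have norm at most $m$, this gives
$2^{\lfloor H/3\rfloor}\le K^m2^{H/6}$ for $H=h(V)$, that is,
\begin{equation}\label{eq:height}
h(V)\le 6m\log K+4.
\end{equation}

To prove (\ref{eq:main}) we fold a prefix optimally, select a scale, and delete
the folds of all stems that are long at this scale. If the norm drops by $c$,
the result can be described in $2^{\Oh(c)}$ ways, and induction applies. Step
(i) builds the thin set, steps (ii)--(v) are facts about height, and steps
(vi)--(viii) carry out this plan.

\step{i}{A nonempty string $V$ of height $H$ has a thin set of
$2^{\lfloor H/3\rfloor}$ elements.}

If a nonempty string has height at least $j$, its shortest nonempty prefix of
height at least $j$ has height exactly $j$. A string of height $\ell\ge3$
therefore begins with three consecutive nonempty factors of height exactly
$\ell-3$. Otherwise, cutting off such shortest prefixes would write it as a
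product of at most three $(\ell-3)$-cells, and its height would be below
$\ell$. Call the first and third of these factors its children.

Starting from a nonempty prefix of $V$ of height $3\lfloor H/3\rfloor$, we get a
complete binary tree whose leaves are single letters. Let $Y$ be the set of
their positions. Take a subset with at least two elements that spans a string
of height at most $j+1$. Let $\ell$ be the height of the smallest node
containing it. The spanned string contains the factor between the two children
of this node, so $\ell-3\le j+1$. If $\ell-3\le j$, split the subset between
the children. Otherwise $\ell-3$ is a positive multiple of $3$, and we split it
among the four grandchildren.

\step{ii}{Let $z=xa$, where $a$ is a letter and $h(x)\le\theta<h(z)$. Then
$\mir{z}$ has at most $3n$ occurrences in any string $\Omega$ with
$|\Omega|_\theta\le n$.}

We first show that a cube already has the height of all larger powers: if $X$
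is a factor of a power of a string $s$ of length $p\ge1$, and $|X|\ge3p$, then
every power of $s$ has height at most $h(X)$. Let $h(X)=j+1$, and place $X$ in
a power of $uv$ with $u,v$ of height at most $j$. The copies of $u$ and $v$ cut
$X$ into nonempty pieces. If some piece has length at least $p$, it contains a
conjugate of $s$, which then has height at most $j$, and we are done. Otherwise
there are at least four pieces. The second and third are complete copies, so
$|uv|<2p$. By Fine and Wilf's lemma $X$ has period $\gcd(p,|uv|)$. Hence the
powers of $s$ and the powers of $uv$ have the same factors, and we are done
again.

Now let $p$ be the smallest period of $z$. If $|x|\ge3p$, the above gives
$h(z)\le h(x)$, which is false. So $|z|\le3p$. Cut $\Omega$ into at most $n$
$\theta$-cells. Each occurrence of $\mir{z}$ crosses a cut. Two occurrences
crossing the same cut are close, in that they overlap, and the distance between
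their starting positions is then a period of $z$. This distance is at least $p$
and less than $3p$. So at most three occurrences cross each cut.

\step{iii}{Let $x=x_1\cdots x_q$, let $\theta$ be an integer, and put
$\omega_i=2^{h(x_i)-\theta}$. Then
\begin{equation}\label{eq:product}
h(x)-\theta\le2+\sum_i\log(1+\omega_i).
\end{equation}
If also $\theta\ge1$ and $|x_i|_\theta\le2$ for all $i$, then
\begin{equation}\label{eq:cells}
|x|_\theta\le2+8\sum_i\omega_i.
\end{equation}}

Both follow from $h(x)\le\lceil\log\sum_i2^{h(x_i)}\rceil+1$, which is the
bound for alphabetic codes of Gilbert and Moore~\cite{GM}. To see it, lay
intervals of lengths $2^{h(x_i)}$ end to end from $0$, and represent $x_i$ by
the midpoint of its interval. We claim that if an interval $[b2^t,(b+1)2^t)$
contains two or more midpoints, the product of the corresponding $x_i$ has
height at most $t+1$. Midpoints are at least $1$ apart, so $t\ge1$. Each of
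these $x_i$ has height at most $t$, since its midpoint is more than
$2^{h(x_i)-1}$ away from any other. By induction, each half of the interval
gives a product of height at most $t$, and the claim follows.

Thus $h(x)-\theta\le2+\log\sum_i\omega_i$, which implies (\ref{eq:product}).
For (\ref{eq:cells}), group consecutive $x_i$ greedily, so that a group either
has one member or has total weight $\sum\omega_i\le1/2$, and any two
consecutive groups weigh more than $1/2$ together. There are at most
$1+4\sum_i\omega_i$ groups. A group of weight at most $1/2$ is a $\theta$-cell,
so every group is a product of at most two $\theta$-cells.

\step{iv}{Let $\mathcal C$ be a nonempty class of strings closed under taking
factors, and let $h(X)\le\theta+d$ with $\theta,d\ge0$. There is a list of at
most $3\cdot2^d-2$ strings, each a $\theta$-cell or a product of two members of
$\mathcal C$, such that every factor of $X$ in $\mathcal C$ is a factor of a
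string on the list.}

This is the usual way of reading a string attractor off a grammar~\cite{KP}.
For $d=0$, list $X$ itself. For $d>0$, place $X$ in $(uv)^e$ with $u,v$ of
height at most $\theta+d-1$, and take the lists of $u$ and $v$. They serve for
all factors that lie within one copy of $u$ or $v$. Add the longest suffix of
$(uv)^eu$ in $\mathcal C$ followed by the longest prefix of $(vu)^e$ in
$\mathcal C$. This string contains every factor in $\mathcal C$ that crosses
from a copy of $u$ to a copy of $v$. Add a similar string for the crossings
from $v$ to $u$. The list has at most $2(3\cdot2^{d-1}-2)+2$ members.

\step{v}{Let $h(\Omega)\le\tau$ and $0\le\theta\le g_k\le\tau$ for
$1\le k\le q$. Put $E=\tau-\theta+2q+\sum_k(g_k-\theta)$. There is a set of at
most $4^E$ tuples $(X_1,\dots,X_q)$ with $h(X_k)\le g_k+1$ and the following
property. Whenever $Z_1\cdots Z_q$ is a factor of $\Omega$ with
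$h(Z_k)\le g_k$ for all $k$, one of the tuples has $Z_k$ as a factor of $X_k$
for all $k$.}

For $\theta\le j\le\tau$, we partition the indices $k$ with $g_k\le j$ into
intervals, called $j$-blocks. The $\theta$-blocks are singletons. To get the
$(j+1)$-blocks, go through each maximal sequence of adjacent $j$-blocks and
join them two by two, leaving at most one alone. Then add the singletons with
$g_k=j+1$. The blocks depend only on the numbers $g_k$, and the product of the
$Z_k$ over a $j$-block has height at most $j$.

Let $b_j$ be the number of $j$-blocks and $a_j$ the number of $k$ with
$g_k>j$. There are at most $a_j+1$ maximal sequences of $j$-blocks, so
\[
b_{j+1}\le\tfrac12(b_j+a_j+1)+|\{k:g_k=j+1\}|.
\]
Since $\sum_ja_j=\sum_k(g_k-\theta)$, summing over $j$ gives $\sum_jb_j\le E$.

We now give each $j$-block a string of height at most $j+1$ that contains its
product. The $\tau$-blocks receive $\Omega$. For a $j$-block with $j<\tau$,
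apply (iv) to the string of the $(j+1)$-block containing it, with $j+1$ in
place of $\theta$, with $d=1$, and with $\mathcal C$ the class of $j$-cells.
One of four strings will do. Let $X_k$ be the string given to the $g_k$-block
$\{k\}$. We have made at most $E$ choices, each among four possibilities.

\step{vi}{The choice of scale.}

Let $W$ be a nonempty reduced string with an optimal folding. For $j\ge0$, let
$N(j)$ be the number of tiles of height at least $j$. Choose $\theta\ge-2$ so
that $2^{j/2}N(j)$ is largest at $j=\theta+2$, and put $N=N(\theta+2)\ge1$.
Then $N(\theta+2+e)\le2^{-e/2}N$ for all $e\ge-\theta-2$. The tiles $T$ on
either side of this scale now contribute geometric series. As
$\sum_{e\ge1}2^{-e/2}<5/2$, we get
\begin{equation}\label{eq:small}
\sum_{h(T)\le\theta+1}2^{h(T)-\theta}\le\sum_{e\ge1}2^{2-e}\,2^{e/2}N\le10N
\end{equation}
and
\[
\sum_{h(T)\ge\theta+2}(h(T)-\theta)=2N+\sum_{e\ge1}N(\theta+2+e)\le5N.
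\]
Use $\log(1+s)\le3s/2$ for the first kind of tile and $\log(1+2^e)\le e+1$ for
the second. This gives
\begin{equation}\label{eq:all}
\sum_T\log\bigl(1+2^{h(T)-\theta}\bigr)\le21N.
\end{equation}
By (\ref{eq:product}), $\theta+2\le h(W)\le\theta+2+21N$. By (\ref{eq:tiles}),
$N\le5\|W\|$. Consequently $\theta\ge1$ whenever $h(W)>107\|W\|$.

\step{vii}{There is a constant $K_0\ge1$ with the following property. Let $V$
be reduced and $Y$ thin. For all $\tau,c\ge1$ there is a set
$\mathcal R(\tau,c)$ of at most $K_0^c$ pairs $(A,i)$, with $A$ a reduced
string and $i$ an integer, such that if $y\in Y$ and $W=V[1\pp y]$ has height
$\tau>107\|W\|$, then for some $c\ge1$ and some $(A,i)\in\mathcal R(\tau,c)$ we
have $0\le i\le y$, and $W'=\red(A\,V[i+1\pp y])$ satisfies
\[
\|W'\|\le\|W\|-c,\qquad h(W')\le\tau+c.
\]}

Fold $W$ optimally and take $\theta\ge1$ and $N$ from (vi). Call a tile $T$
\emph{long} if $|T|_\theta\ge3$, and \emph{short} otherwise. A short tile has
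height at most $\theta+1$, so at least $N$ tiles are long. Free letters are
short, and the two arms of a stem are long or short together. Let
$S_1,\dots,S_r$ be the outermost folds of stems with long arms, from left to
right, and let $c$ be the number of free letters in them. They contain all long
tiles. By (\ref{eq:tiles}), $1\le r\le c$ and $N\le5c$.

Write $W=G_0S_1G_1\cdots S_rG_r$, where the $G_t$ consist of short tiles. Let
$P_t$ be the shortest prefix of the left arm of $S_t$ with $|P_t|_\theta=3$, so
that $S_t=P_tM_t\mir{P}_t$. With $P_0$ and $P_{r+1}$ empty, put
$F_t=\mir{P}_tG_tP_{t+1}$ and $n_t=|F_t|_\theta$. Then
\[
W=F_0M_1F_1\cdots M_rF_r.
\]
Call these factors $Z_1,\dots,Z_{2r+1}$ and put $g_k=\max(\theta,h(Z_k))$. A
tile meets at most two of the $Z_k$. So (\ref{eq:product}) and (\ref{eq:all})
give the first two of the following bounds, while (\ref{eq:cells}) and
(\ref{eq:small}) give the third:
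\begin{equation}\label{eq:budget}
\tau-\theta=\Oh(c),\qquad\sum_k(g_k-\theta)=\Oh(c),\qquad\sum_tn_t=\Oh(c).
\end{equation}

We obtain $(A,i)$ from three rounds of choices. The options in each round
depend only on $V,Y,\tau,c$ and the earlier choices, and there are $2^{\Oh(c)}$
of them. The set $\mathcal R(\tau,c)$ consists of the pairs obtained.

\emph{The numbers.} We specify $r$, $\tau-\theta$, the $g_k-\theta$ and the
$n_t$. These are $\Oh(c)$ nonnegative integers with sum $\Oh(c)$, so there are
$2^{\Oh(c)}$ possibilities.

\emph{The windows.} For $0\le t\le r$ we specify a string $\Omega_t$ that
contains $F_t$ and has $|\Omega_t|_\theta\le2n_t$. The first and last windows
come with their positions in $V$.

Let $\Omega_0$ be the longest prefix of $V$ with $|\Omega_0|_\theta\le n_0$.

For the inner windows, apply (v) to the longest prefix of $V$ of height at most
$\tau$. After one choice among $2^{\Oh(c)}$, we have for each $F_t=Z_k$ a
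string of height at most $g_k+1$ containing it. Apply (iv) to that string with
$d=g_k+1-\theta$ and $\mathcal C=\{x:|x|_\theta\le n_t\}$, and choose on the
list a string $\Omega_t$ containing $F_t$. By (\ref{eq:budget}) these choices
have $2^{\Oh(c)}$ outcomes in all.

For the last window we use thinness. The elements $y'\in Y$ with
$h(V[1\pp y'])\le\tau$ split, in a way fixed in advance, into at most
$4^{\tau-\theta}$ sets spanning $\theta$-cells. Choose the set containing $y$,
and let $y^+$ be its largest element. Let $\Omega_r$ be the longest factor of
$V$ ending at $y^+$ with $|\Omega_r|_\theta\le n_r+1$. It contains the
occurrence of $F_r$ that ends at $y$.

\emph{The cuts.} Fix an occurrence of $F_t$ in each $\Omega_t$, namely the
actual one for $t=0$ and $t=r$. Let $1\le t\le r$. The string $P_t$ at the end
of $F_{t-1}$ does not fit within two cells of the greedy factorization of
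$\Omega_{t-1}$. It therefore contains one of these cells together with the next
letter. Call this occurrence $z_t$, and write $P_t=\alpha_tz_t\beta_t$. There
are at most $2n_{t-1}$ choices for $z_t$, and $h(z_t)>\theta$ because the
factorization is greedy. Now $F_t$ begins with
$\mir{\beta}_t\mir{z}_t\mir{\alpha}_t$. By (ii), there are at most $6n_t$
choices for the position of this $\mir{z}_t$ in $\Omega_t$. By
(\ref{eq:budget}), the product of all these numbers is $2^{\Oh(c)}$.

These choices determine $V_0=G_0\alpha_1$, which is the prefix of $\Omega_0$
before $z_1$. For $0<t<r$ they determine $V_t=\mir{\alpha}_tG_t\alpha_{t+1}$,
which is the factor of $\Omega_t$ between $\mir{z}_t$ and $z_{t+1}$. They also
determine the position $i$ of $V$ at which $\mir{z}_r$ ends, and
$V[i+1\pp y]=\mir{\alpha}_rG_r$. Put $A=\red(V_0\cdots V_{r-1})$.

The string $V_0\cdots V_{r-1}V[i+1\pp y]$ is $W$ with the factors
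$z_t\beta_tM_t\mir{\beta}_t\mir{z}_t$ deleted. No arc leaves any of these
factors, and together they contain $c$ free letters. So (\ref{eq:cancel}) gives
$\|W'\|\le\|W\|-c$. Finally, $W'$ is a product of at most $r+1$ factors of $W$,
so $h(W')\le\tau+r\le\tau+c$.

\step{viii}{Proof of (\ref{eq:main}).}

Take $K=\max(4^{108},82K_0)$ and use induction on $m$, for all $V,Y,\sigma$ at
once. For $m=0$ only the empty prefix qualifies. Let $m\ge1$. By thinness, the
prefixes of height at most $107m$ account for at most
$2\cdot4^{107m}\le K^m/2$ elements of $Y$. By (vii), every other element
counted in (\ref{eq:main}) has a height $\tau\le\sigma$, a number $c$ with
$1\le c\le m$, and a pair $(A,i)\in\mathcal R(\tau,c)$.

Fix these data. Write $A=A'u$ and $V[i+1\pp|V|]=\mir{u}R$, with $u$ as long as
possible. If $y-i\le|u|$, then $W'$ is $A$ without its last $y-i$ letters.
Otherwise $W'$ is the prefix of length $|A'|+y-i-|u|$ of the reduced string
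$A'R$. In each case $y\mapsto|W'|$ is injective. Also, the factor between two
images equals the factor of $V$ between the original elements, or its mirror
image. So the images form a thin set for $A$ in the first case, and for $A'R$
in the second. By induction, the two cases together contribute at most
$2K^{m-c}2^{(\tau+c)/6}$ elements.

Since $\sum_{\tau\le\sigma}2^{\tau/6}\le10\cdot2^{\sigma/6}$, the total is at
most
\[
\frac{K^m}{2}+20\cdot2^{\sigma/6}K^m\sum_{c\ge1}\Bigl(\frac{2K_0}{K}\Bigr)^c
\le\frac{K^m}{2}+\frac{K^m2^{\sigma/6}}{2}\le K^m2^{\sigma/6}.
\]
This establishes (\ref{eq:main}), and with it (\ref{eq:height}). We have shown
the following.

\begin{theorem}\label{th:norm}
If every prefix of a reduced string has norm at most $m$, then the string has
height $\Oh(m)$.
\end{theorem}

\section{Palindromes in free groups}

We now pass from the norm to palindromic length. Elements of the free group on
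an alphabet $\Sigma$ are strings over $\Sigma\cup\Sigma^{-1}$ that are freely
reduced, that is, contain no factor $aa^{-1}$ or $a^{-1}a$. The mirror image
reverses the order of the letters without inverting them, and a palindrome is a
freely reduced string equal to its mirror image. The length $\pl(w)$ is the
least number of palindromes whose product in the group is $w$. For
$w\in\Sigma^*$ we have $\pl(w)\le\PL(w)$, so all upper bounds below hold for
ordinary palindromic length too.

Take a new letter $\#$ and put $\varphi(a)=\#a$ and $\varphi(a^{-1})=a\#$. This
defines a homomorphism from the free group to the group $G$ on
$\Sigma\cup\{\#\}$. In $G$ we have $\varphi(\mir{g})=\#\,\mir{\varphi(g)}\,\#$,
as one checks on letters. A palindrome has the form $p=gx\mir{g}$, with $x$ a
letter or empty. Hence, in $G$,
\[
\varphi(p)\#=\varphi(g)\,\varphi(x)\#\,\mir{\varphi(g)},
\]
where $\varphi(x)\#$ is $\#$, $a$ or $\#a\#$ for some $a\in\Sigma$. The
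right-hand side has norm at most $1$, so $\|\varphi(p)\|\le2$. It follows that
$\|\varphi(w)\|\le2\,\pl(w)$.

Suppose that every prefix of a nonempty freely reduced string $w$ has $\pl$ at
most $m$. Erasing the factors $\#\#$ from $\varphi(w)$ leaves a reduced string
$V$, because $w$ is freely reduced. Each prefix of $V$ equals in $G$ a prefix
of $\varphi(w)$, and so has norm at most $2m+1$. Theorem~\ref{th:norm} gives
$h(V)=\Oh(m)$.

To recover $w$ from $V$, invert the letters of $\Sigma$ at odd positions and
then erase every $\#$. This operation at most doubles the height, and so does
its variant with even positions. Indeed, either one sends a factor of a power
of $uv$ to a factor of a power of $(u_1v_1)(u_2v_2)$, where $u_1,u_2$ are
images of $u$ and $v_1,v_2$ are images of $v$. The claim follows by induction.
Therefore $h(w)=\Oh(m)$.

Height controls several more familiar quantities. Let $\lz(w)$ be the least
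number of phrases in a factorization of $w$ where each phrase is a letter or
has an occurrence starting further left. As is well known, the greedy
(Lempel--Ziv) factorization attains this minimum. Consider a factor of a power
of $uv$, with $u,v$ of height at most $j$. It consists of a first period, made
of at most three $j$-cells, and at most one further phrase. By induction,
$\lz(w)\le(3^{h(w)+1}-1)/2$.

Next, let $p_1,\dots,p_t$ be the nonempty non-periodic palindromic prefixes of
$w$, by increasing length. Each $p_i$ is both a prefix and a suffix of
$p_{i+1}$, and the two copies are disjoint because $p_{i+1}$ is non-periodic.
So $p_{i+3}$ contains eight disjoint copies of $p_i$. Let $h(p_{i+3})=j+1$, and
place $p_{i+3}$ in a power of $uv$ with $u,v$ of height at most $j$. It is
shorter than $2|uv|$, so at most four cuts divide it into $j$-cells. Some copy
of $p_i$ avoids these cuts, whence $h(p_i)<h(p_{i+3})$. Thus $t\le3h(w)+3$.

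When the exponents are bounded, height even controls length: a string with no
$k$th power has $|w|\le(2k)^{h(w)}$, by induction. The logarithmic growth
conjectured for such strings by Frid~\cite{Fr19} is therefore a special case of
$h(w)=\Oh(m)$.

To see that the bounds are optimal, let $T_0$ be a letter and
$T_{j+1}=T_jT_j'T_j$, where $T_j'$ is a copy of $T_j$ over new letters. Each
$T_j$ is a non-periodic palindrome, and each of its prefixes is a concatenation
of at most $2j+1$ palindromes. It has $2^j$ distinct letters, so
$\lz(T_j)\ge2^j$. A string of height $h$ has at most $2^h$ distinct letters, so
$h(T_j)\ge j$. Also $T_0,\dots,T_j$ are all prefixes of $T_j$. This proves

\begin{theorem}\label{th:finite}
Let $w$ be a freely reduced string, every prefix of which is a product of at
most $m$ palindromes in the free group. Then $w$ has height $\Oh(m)$, its
Lempel--Ziv factorization has $2^{\Oh(m)}$ phrases, and it has $\Oh(m)$
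non-periodic palindromic prefixes. Each bound is optimal up to the implied
constant, even for ordinary palindromic length.
\end{theorem}

Finally, take an infinite freely reduced string whose prefixes have bounded
$\pl$. By Theorem~\ref{th:finite}, their greedy factorizations have boundedly
many phrases. Hence there is a suffix of the string all of whose prefixes have
an occurrence starting further left. Only finitely many starting positions are
available, so one of them serves for all these prefixes. The suffix is then
equal to a longer suffix, and we obtain

\begin{theorem}
An infinite freely reduced string whose prefixes have bounded palindromic
length in the free group is ultimately periodic.
\end{theorem}

\end{document}
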